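\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dee}{\,\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Var}{Var}

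\title[Gaussian measures with arbitrary covariance]{Non-invariance of Gaussian Measures with Arbitrary Covariance under the 2D Euler Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Gaussian measures for the Euler equations on $\TT^2$ without assuming independent Fourier coefficients or translation invariance. We prove that an infinite-dimensional Gaussian measure whose velocity is non-degenerate at each point is not invariant as soon as it is smoother than white noise. None of these three hypotheses can be dropped. If the velocity is non-degenerate at each pair of points, the only infinite-dimensional invariant Gaussian measures are the energy--enstrophy Gibbs measures. For independent Fourier coefficients we obtain a conjecture of Bedrossian and Latocca down to finite energy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
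{\small\tableofcontents}

\section{Introduction}

\subsection{The 2D Euler equations and vorticity formulation}

For a vorticity $\Omega$ of zero mean on $\TT^2=(\RR/2\pi\ZZ)^2$, the incompressible Euler equations read
\begin{equation}\label{E}\tag{E}
\partial_t\Omega+u\cdot\nabla\Omega=0,\qquad u=U[\Omega]:=\nabla^\perp\Delta^{-1}\Omega,
\end{equation}
with $\nabla^\perp=(-\partial_2,\partial_1)$. Let $M_\varphi$ be the symmetric part of the matrix $\nabla\nabla^\perp\varphi$. The weak form of \eqref{E}, which makes sense for $\Omega\in H^{-1}$, is
\[
\frac{\mathrm d}{\mathrm dt}\br{\Omega,\varphi}=-T(\Omega,\Omega;\varphi),\qquad T(a,b;\varphi):=\int_{\TT^2}U[a]\cdot M_\varphi U[b]\dee x .
\]

Two kinds of invariant Gaussian measures are classical: those carried by steady states, and the very rough Gibbs measures, such as white noise. Bedrossian and Latocca \cite{BL} considered the law $\mu_{(a_n)}$ of
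\[
\sum_{n\in\ZZ^2\setminus\{0\}}a_ng_ne^{in\cdot x},\qquad a_{-n}=a_n\in\RR,
\]
where the $g_n$ are standard complex Gaussians, independent up to $g_{-n}=\bar g_n$. Their main theorem excludes invariance, and a quantitative form of quasi-invariance, when $\mu_{(a_n)}$ lives on $H^\sigma$ with $\sigma>3$ and an explicit quartic expression in $(a_n)$ is non-zero. Liu \cite{Liu} then showed, for all $\sigma>0$, that $\mu_{(a_n)}$ is invariant only when it is carried by shear flows or by an eigenspace of $\Delta$.

Both proofs use that the covariance is diagonal in the Fourier basis. The case of dependent coefficients is raised as a question in \cite{BL}, where it is also suggested that only very degenerate measures smoother than white noise should be invariant. We prove a statement of this kind for arbitrary covariances.

\subsection{Gaussian initial data and invariant measures}

Let $\mu$ be a Gaussian measure on $H^{-s}(\TT^2)$ for some $s$. Denote its mean by $\bar\Omega$ and its covariance operator by $C$, so that $\br{C\varphi,\chi}=\operatorname{Cov}(\br{\Omega,\varphi},\br{\Omega,\chi})$. The covariance of the velocity is $R=UCU^*$. The following is assumed throughout.

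\begin{assumption}\label{a:adm}
We have $\bar\Omega\in H^{-1}$, and $R$ is bounded from $L^2(\TT^2;\RR^2)$ to $C^0(\TT^2;\RR^2)$.
\end{assumption}

This holds whenever the velocity is almost surely continuous, hence for every Gaussian measure on $H^\sigma$ with $\sigma>0$. For $\mu_{(a_n)}$ it means $\sum a_n^4|n|^{-4}<\infty$, which covers all $\sigma\geqslant-1$, white noise, and some rougher measures.

Let $\Omega_N$ be the truncation of $\Omega$ to frequencies $|n|\leqslant N$. Since $R$ is Hilbert--Schmidt, $T(\Omega_N,\Omega_N;\varphi)-c_N(\varphi)$ converges in $L^2(\mu)$ for suitable constants $c_N(\varphi)$, for instance the expectations. We let $\mathcal B_\varphi$ be any such limit. When the energy is finite we take $c_N=0$ and $\mathcal B_\varphi(\Omega)=T(\Omega,\Omega;\varphi)$. A \emph{solution} is a measurable process $(\Omega(t))_{0\leqslant t\leqslant t_0}$ such that, for each smooth $\varphi$, almost surely
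\[
\br{\Omega(t),\varphi}=\br{\Omega(0),\varphi}-\int_0^t\mathcal B_\varphi(\Omega(s))\dee s\qquad\text{for all }t .
\]
No uniqueness is required. We write $\mu_t$ for the law of $\Omega(t)$.

\begin{definition}\label{d:qi}
The measure $\mu$ is \emph{invariant} if some solution has $\mu_t=\mu$ for all $t$. It is \emph{quantitatively quasi-invariant} if some solution has $\mu_0=\mu$ and
\[
\mu_t(A)\leqslant\mu(A)^{1-\delta(t)}\quad\text{for all Borel sets }A,\qquad\text{where }0\leqslant\delta(t)=o(t)\text{ as }t\to0 .
\]
\end{definition}

The second property follows from the first. It also follows from the quasi-invariance assumption of \cite{BL}, in which $\delta(t)=O(t^\eta)$ with $\eta>2$.

\begin{definition}
Let $\mathcal V=\{Rw: w\text{ smooth}\}$. We call $\mu$ \emph{infinite-dimensional} if $\dim\mathcal V=\infty$. It is \emph{non-degenerate} if $\{v(x):v\in\mathcal V\}=\RR^2$ for all $x$. It is \emph{two-point non-degenerate} if $\{(v(x),v(y)):v\in\mathcal V\}=\RR^4$ for all $x\neq y$.
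\end{definition}

For a continuous random velocity, the last two conditions say that $u(x)$, respectively $(u(x),u(y))$, has a density. The measure $\mu_{(a_n)}$ is non-degenerate unless $(a_n)$ is supported on a line through the origin.

\subsection{Main results}

\begin{mainthm}\label{t:main}
Let $\mu$ be infinite-dimensional and non-degenerate, and suppose that
\begin{equation}\label{e:smoother}
\liminf_{N\to\infty}\frac1{N^2}\sum_{|n|\leqslant N}\Var(\hat\Omega_n)=0 .
\end{equation}
Then $T(C\varphi,C\varphi;\varphi)\neq0$ for some smooth $\varphi$, and $\mu$ is neither invariant nor quantitatively quasi-invariant under \eqref{E}.
\end{mainthm}

Condition \eqref{e:smoother} holds whenever $\mu(H^{-1})=1$. Each hypothesis is needed. The standard Gaussian measure on an eigenspace of $\Delta$ fails only the first. Gaussian shear flows with infinitely many modes fail only the second. White noise fails only \eqref{e:smoother}. All three are invariant.

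\begin{remark}
Gaussianity itself is lost. Suppose that $\mu(H^{-1})=1$, and consider a solution which is continuous in $H^{-1}$ with non-increasing energy, such as a classical one. By dominated convergence and \eqref{e:wick} below, the third cumulant of $\br{\Omega(t),\varphi}$ is $-6t\,T(C\varphi,C\varphi;\varphi)+o(t)$. Under the hypotheses of Theorem \ref{t:main}, $\mu_t$ is therefore not Gaussian for any small $t>0$.
\end{remark}

Without \eqref{e:smoother}, we can identify the invariant measures.

\begin{mainthm}[Uniqueness of the Gibbs measures]\label{t:gibbs}
Let $\mu$ be infinite-dimensional and two-point non-degenerate. If $\mu$ is invariant, or quantitatively quasi-invariant, then
\[
\bar\Omega=0\qquad\text{and}\qquad C=\big(\alpha+\beta(-\Delta)^{-1}\big)^{-1}\quad\text{with }\alpha>0,\ \alpha+\beta>0 .
\]
\end{mainthm}

For independent coefficients, neither hypothesis is needed.

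\begin{mainthm}[Independent coefficients]\label{t:indep}
If $\mu_{(a_n)}$ is quantitatively quasi-invariant, then $S=\{n:a_n\neq0\}$ satisfies one of the following.
\begin{enumerate}
\item[(i)] $S$ lies in a line through the origin or in a circle centered at the origin.
\item[(ii)] $S\cup\{0\}$ is a lattice of rank two, and $a_n^{-2}=\alpha+\beta|n|^{-2}$ on $S$, with $\alpha>0$.
\end{enumerate}
In particular, a measure $\mu_{(a_n)}$ on $H^\sigma$ with $\sigma\geqslant-1$ is quantitatively quasi-invariant if and only if \textup{(i)} holds.
\end{mainthm}

The last assertion is the first conjecture of \cite{BL}, including the range $\sigma>-1$ proposed there tentatively. The statement one would most like to have is the following.

\begin{conjecture}
Every invariant Gaussian measure of finite energy is carried by steady states.
\end{conjecture}

We do not prove it. Under Assumption \ref{a:adm}, Theorem \ref{t:main} reduces it to measures which are finite-dimensional or degenerate at some point, and these cases remain open. We also make no claim about quasi-invariance in the qualitative sense of equivalence of measures.

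\subsection{Related literature and origin of the ideas}

The Gibbs measures go back to Kraichnan's absolute equilibria \cite{Kr}. They are infinitesimally invariant \cite{AFH}, and stationary solutions with white noise marginals are constructed in \cite{AC,Fl}. Solutions with finitely many Fourier modes are classified in \cite{EHS}.

The closest work is \cite{Liu}. Our proof of Theorem \ref{t:indep} uses its two observations: the Fourier support is closed under non-degenerate interactions, and the inverse variances obey an affine law. Lemma \ref{l:lattice} is a variant of the lattice generation argument in \cite{HM}. The last step of Theorem \ref{t:gibbs} determines the quadratic invariants of \eqref{E} through triads, in the spirit of \cite{Kr,Ha}.

Theorems \ref{t:main} and \ref{t:gibbs} need another mechanism, because there is no given basis in which $C$ is diagonal. For linear transport, de Suzzoni and Latocca \cite{dSL} obstruct quasi-invariance by computing the symbol of the transported covariance $(1-\Delta)^{-\alpha}$. Here $C$ has no symbol a priori, and we recover information from commutators, as in Beals' criterion \cite{Be}. The geometric input, that elliptic and hyperbolic stagnation points together stretch covectors in all directions, is akin to Furstenberg's criterion \cite{Fu}. We exploit it through push-forwards of vector fields, as in Sussmann's orbit theorem \cite{Su}.

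\subsection{Plan of the paper}

Section \ref{s:prelim} derives a cubic identity for $C$. Section \ref{s:main} reduces Theorem \ref{t:main} to three propositions, proved in Sections \ref{s:ell}, \ref{s:var} and \ref{s:hf}. Section \ref{s:gibbs} contains the proofs of Theorems \ref{t:gibbs} and \ref{t:indep}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

The measure $\mathrm dx$ has mass one, $e_n=e^{in\cdot x}$, $|D|=(-\Delta)^{1/2}$, and $\curl=\nabla^\perp\cdot$. The pairing $\br{f,g}=\int fg$ is bilinear, also for complex functions. Vorticities and scalar test functions have zero mean, and $H^s$, $L^2$, $C^\infty$ denote the corresponding spaces. Operators on them are extended by zero to the constants. An operator has \emph{order $k$} if it is bounded from $H^s$ to $H^{s-k}$ for every integer $s$. Operators of order $-2$ are Hilbert--Schmidt.

Since $\varphi=-U^*\nabla^\perp\varphi$, the operator $C$ is bounded from $H^1$ to $H^{-1}$, and $\mathcal V=U[\mathcal A]$ with $\mathcal A:=C(C^\infty)$.

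\subsection{The bilinear form}

Set
\[
B(a,b)=\tfrac12\big(U[a]\cdot\nabla b+U[b]\cdot\nabla a\big)=\tfrac12\curl\dv\big(U[a]\otimes U[b]+U[b]\otimes U[a]\big).
\]
Then $\br{B(a,b),\varphi}=T(a,b;\varphi)$, and
\[
B(e_k,e_l)=\kappa(k,l)e_{k+l},\qquad\kappa(k,l)=\tfrac12(k^\perp\cdot l)\big(|k|^{-2}-|l|^{-2}\big).
\]
For smooth $v$, $f$, $\varphi$ we define
\[
X_v=v\cdot\nabla,\qquad K_fg=U[g]\cdot\nabla f,\qquad L_f=2B(f,\cdot)=X_{U[f]}+K_f,\qquad S_\varphi=U^*M_\varphi U .
\]
The operators $K_f$ and $S_\varphi$ are pseudo-differential, of orders $-1$ and $-2$. We have $\br{S_\varphi a,b}=T(a,b;\varphi)$ and $L_f^*\varphi=2S_\varphi f$. Conservation of enstrophy, $T(g,g;g)=0$, gives by polarization
\begin{equation}\label{e:enst}
\br{L_fg,g}=-\br{S_fg,g}.
\end{equation}

\subsection{Identities implied by invariance}

\begin{lemma}\label{l:cubic}
If $\mu$ is quantitatively quasi-invariant, then $T(\bar\Omega,C\varphi;\varphi)=0$ and
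\begin{equation}\label{e:star}\tag{$\star$}
T(C\varphi,C\varphi;\varphi)=0\qquad\text{for all }\varphi\in C^\infty .
\end{equation}
\end{lemma}

\begin{proof}
Take $t$ so small that $\delta(t)\leqslant1/4$. As $p^{1-\delta}-p\leqslant\delta$ for $p\in[0,1]$, we have $\sup_A|\mu_t(A)-\mu(A)|\leqslant\delta(t)$. Also $\mu_t(|\mathcal B_\varphi|>\lambda)\lesssim\lambda^{-3/2}$, so $\mathcal B_\varphi$ is uniformly integrable under the measures $\mu_t$. Let $\ell=\br{\Omega-\bar\Omega,\varphi}$, and let $F\in C^1(\RR)$ have compactly supported derivative. Then
\[
o(t)=\int F(\ell)\dee\mu_t-\int F(\ell)\dee\mu=-\int_0^t\!\!\int F'(\ell)\mathcal B_\varphi\dee\mu_s\dee s=-t\,\EE_\mu[F'(\ell)\mathcal B_\varphi]+o(t).
\]
Hence $\EE_\mu[\mathcal B_\varphi\mid\ell]=0$. On the other hand, Wick's formula for $\Omega_N$ gives, in the limit,
\begin{equation}\label{e:wick}
\EE_\mu[\ell\,\mathcal B_\varphi]=2T(\bar\Omega,C\varphi;\varphi),\qquad\EE_\mu[(\ell^2-\EE_\mu\ell^2)\mathcal B_\varphi]=2T(C\varphi,C\varphi;\varphi).\qedhere
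\end{equation}
\end{proof}

The polarized form of \eqref{e:star} is
\begin{equation}\label{e:polar}
T(C\varphi_1,C\varphi_2;\varphi_3)+T(C\varphi_2,C\varphi_3;\varphi_1)+T(C\varphi_3,C\varphi_1;\varphi_2)=0 .
\end{equation}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

The idea is that \eqref{e:star} forces the covariance to commute, up to lower order terms, with transport by the fields in $\mathcal V$. These fields mix phase space so well that the variance at high frequency must be spread uniformly, as it is for white noise. If its density is zero, only finitely many directions remain.

In this section and the next three, $\mu$ is non-degenerate and satisfies \eqref{e:star}. The first step is that $\mathcal V$ consists of smooth fields, however rough the samples of $\mu$ are.

\begin{prop}\label{p:smooth}
For every integer $s\geqslant0$, $C$ is bounded from $H^{s+1}$ to $H^{s-1}$. If $\chi\in C^\infty$ and $f=C\chi$, then on $C^\infty$
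\begin{equation}\label{e:ric}
L_fC+CL_f^*+2CS_\chi C=0 .
\end{equation}
\end{prop}

Next we weight $\mu$ by the enstrophy. Formally, the operator below is $(1+\eps C^{-1})^{-1}$.

\begin{prop}\label{p:tilt}
There are self-adjoint operators $\Gamma=\Gamma_\eps$ on $L^2$, for $0<\eps\leqslant1$, with the following properties.
\begin{enumerate}
\item[(i)] $0\leqslant\Gamma\leqslant1$, $\Gamma\leqslant C/\eps$, and $\Gamma(C+\eps)\chi=C\chi$ for $\chi\in C^\infty$. As $\eps\to0$, $\Gamma_\eps$ converges strongly to an orthogonal projection whose range contains $\mathcal A$.
\item[(ii)] Let $\chi\in C^\infty$, $f=C\chi$ and $v=U[f]$. Then
\begin{gather}
2T(f,\Gamma\varphi;\varphi)+T(\Gamma\varphi,\Gamma\varphi;f+\eps\chi)=0\qquad(\varphi\in C^\infty),\label{e:EL}\\
[X_v,\Gamma]=-K_f\Gamma-\Gamma K_f^*-2\Gamma S_{f+\eps\chi}\Gamma.\label{e:comm}
\end{gather}
\item[(iii)] $\Gamma$ has order $0$, and $[X_v,\Gamma]$ has order $-1$ for each $v\in\mathcal V$, with bounds independent of $\eps$.
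\end{enumerate}
\end{prop}

The key estimate is the following.

\begin{prop}\label{p:hf}
There is a constant $c$, independent of $\eps$, such that
\[
\liminf_{N\to\infty}\frac1{N^2}\sum_{|n|\leqslant N}\|\Gamma_\eps e_n\|_{L^2}^2=0\quad\Longrightarrow\quad\|\Gamma_\eps\|_{\HS}\leqslant c .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:cubic} it suffices to rule out \eqref{e:star}. If it holds, then $\Gamma_\eps^2\leqslant\Gamma_\eps\leqslant C/\eps$ gives $\|\Gamma_\eps e_n\|_{L^2}^2\leqslant\eps^{-1}\Var(\hat\Omega_n)$. By \eqref{e:smoother} and Proposition \ref{p:hf}, $\|\Gamma_\eps\|_{\HS}\leqslant c$ for all $\eps$. The limiting projection is then Hilbert--Schmidt, so it has finite rank. Its range contains $\mathcal A$, which contradicts $\dim\mathcal V=\infty$.
\end{proof}

\section{The elliptic argument}\label{s:ell}

Let $\mathcal W^k=\bigcap_{q<\infty}W^{k,q}$. This is an algebra, and the Riesz transforms $r=\nabla|D|^{-1}$ preserve it.

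\begin{lemma}\label{l:ell}
Let $k\geqslant0$, and let $v_0,\dots,v_J\in\mathcal W^k\cap C^0$ be divergence-free fields of zero mean which span $\RR^2$ at every point. Suppose that $B(\curl v_i,\curl v_j)=\curl F_{ij}$ with $F_{ij}\in\mathcal W^k$ for all $i,j$. Then every $v_i$ belongs to $\mathcal W^{k+1}$.
\end{lemma}

\begin{proof}
Fix $q\in(1,\infty)$. For a family $a=(a_i)$ of continuous fields and a family $z=(z_i)$ of divergence-free $L^q$ fields of zero mean, set
\[
(\mathcal T_az)_{ij}=|D|^{-2}\curl\dv\big(a_i\otimes z_j+z_j\otimes a_i+a_j\otimes z_i+z_i\otimes a_j\big).
\]

\textit{Step 1: An estimate.} We claim that, for all $a$ uniformly close to $v=(v_i)$,
\begin{equation}\label{e:apriori}
\|z\|_{L^q}\lesssim\|\mathcal T_az\|_{L^q}+\|z\|_{W^{-1,q}} .
\end{equation}
Since $\mathcal T_a$ depends continuously on $a$ in operator norm, we may take $a=v$. Write $\equiv$ for equality up to a compact operator on $L^q$ applied to $z$. The commutator of $r$ with a continuous function is compact, by approximation with smooth functions. Moreover $r\cdot r\equiv-1$. With $z_j=r^\perp\zeta_j$ we obtain
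\[
t_{ij}:=-(\mathcal T_vz)_{ij}\equiv(v_i\cdot r)\zeta_j+(v_j\cdot r)\zeta_i .
\]
Choose continuous functions $\lambda_{li}$, $l=1,2$, such that $\sum_i\lambda_{li}v_i$ is the $l$-th basis vector of $\RR^2$. Put $\zeta'_l=\sum_i\lambda_{li}\zeta_i$. Then
\[
t'_{lj}:=\sum_i\lambda_{li}t_{ij}\equiv r_l\zeta_j+(v_j\cdot r)\zeta'_l,\qquad t''_{lm}:=\sum_j\lambda_{mj}t'_{lj}\equiv r_l\zeta'_m+r_m\zeta'_l .
\]
These relations can be inverted:
\[
\zeta'_m\equiv-\sum_lr_lt''_{lm}+\tfrac12r_m\tr t'',\qquad\zeta_j\equiv-\sum_lr_l\big(t'_{lj}-(v_j\cdot r)\zeta'_l\big).
\]
Thus $\|z\|_{L^q}\lesssim\|\mathcal T_vz\|_{L^q}+\|\mathcal Kz\|_{L^q}$ with $\mathcal K$ compact. By compactness and reflexivity, $\|\mathcal Kz\|_{L^q}\leqslant\delta\|z\|_{L^q}+c_\delta\|z\|_{W^{-1,q}}$ for every $\delta>0$. This proves \eqref{e:apriori}.

\textit{Step 2: Difference quotients.} Let $|\gamma|=k$ and let $D_h$ be a difference quotient. Put $z^h=D_h\partial^\gamma v$ and $a^h=\frac12(v+v(\cdot+h))$. Apply $D_h\partial^\gamma$ to
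\[
|D|^{-2}\curl\dv(v_i\otimes v_j+v_j\otimes v_i)=2|D|^{-2}\curl F_{ij}\in W^{k+1,q}.
\]
The right side stays bounded in $L^q$. The left side becomes $(\mathcal T_{a^h}z^h)_{ij}$ plus further terms, which are absent if $k=0$. In these terms each of the two factors carries at most $k$ derivatives or difference quotients, so they are bounded in $L^q$. Finally, $a^h\to v$ uniformly and $z^h$ is bounded in $W^{-1,q}$. By \eqref{e:apriori}, $z^h$ is bounded in $L^q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:smooth}]
Identity \eqref{e:polar} with $\varphi_1=\varphi=U^*w$ and $\varphi_2=\varphi'=U^*w'$ reads
\begin{equation}\label{e:closure}
B(\curl Rw,\curl Rw')=-\curl R\big(M_\varphi Rw'+M_{\varphi'}Rw\big).
\end{equation}
It extends by density to $w,w'\in W^{1,2}$. Note that $M_\varphi\in\mathcal W^k$ when $w\in\mathcal W^{k+1}$.

We show by induction that $R\mathcal W^k\subset\mathcal W^k$. The case $k=0$ follows from Assumption \ref{a:adm}. By non-degeneracy and compactness, there are smooth $w_1,\dots,w_J$ such that the fields $Rw_i$ span $\RR^2$ everywhere. Let $w_0\in\mathcal W^{k+1}$. By the induction hypothesis and \eqref{e:closure}, the fields $v_i=Rw_i$, $0\leqslant i\leqslant J$, satisfy the hypotheses of Lemma \ref{l:ell}. Hence $Rw_0\in\mathcal W^{k+1}$.

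It follows that $\mathcal A\subset C^\infty$. Identity \eqref{e:polar} gives $B(f,C\varphi)=-C(S_\varphi f+S_\chi C\varphi)$, which is \eqref{e:ric}.

Suppose now that $C:H^{s+1}\to H^{s-1}$ is bounded, as it is for $s=0$. By \eqref{e:ric}, $X_vC:H^{s+2}\to H^{s-1}$ is bounded for each $v\in\mathcal V$. Each $\partial_j$ is a combination of $X_{v_1},\dots,X_{v_J}$ with smooth coefficients. Hence $C:H^{s+2}\to H^s$ is bounded.
\end{proof}

\section{The variational argument}\label{s:var}

Let $\mathcal H\subset H^{-1}$ be the Cameron--Martin space of $\mu$. It is the completion of $\mathcal A$ for the norm $\|C\varphi\|_{\mathcal H}^2=\br{C\varphi,\varphi}$. It satisfies $\|g\|_{H^{-1}}\lesssim\|g\|_{\mathcal H}$ and $(g,C\chi)_{\mathcal H}=\br{g,\chi}$.

Fix $\chi\in C^\infty$ and $f=C\chi$. Since $L_f$ is a bounded perturbation of a smooth transport operator, it generates a strongly continuous group on each $H^s$.

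\begin{lemma}\label{l:group}
If $g\in\mathcal H$, then $g_t=e^{tL_f}g$ belongs to $\mathcal H$, and
\[
\|g_t\|_{\mathcal H}^2=\|g\|_{\mathcal H}^2-2\int_0^t\br{S_\chi g_s,g_s}\dee s .
\]
\end{lemma}

\begin{proof}
By Proposition \ref{p:smooth}, $Z=-L_f^*-2S_\chi C$ is a bounded perturbation of $X_{U[f]}$ on each $H^s$, $s\geqslant1$. So $e^{tZ}$ preserves $C^\infty$. Identity \eqref{e:ric} says $L_fC=CZ$. Thus, for $g=C\varphi\in\mathcal A$, we have $g_t=C\varphi_t$ with $\varphi_t=e^{tZ}\varphi$. Using \eqref{e:polar},
\[
\frac{\mathrm d}{\mathrm dt}\|g_t\|_{\mathcal H}^2=2\br{g_t,Z\varphi_t}=-4T(f,g_t;\varphi_t)-4T(g_t,g_t;\chi)=-2T(g_t,g_t;\chi).
\]
The right side is $O(\|g_t\|_{\mathcal H}^2)$. Gr\"onwall's inequality and the density of $\mathcal A$ extend the identity to $\mathcal H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tilt}]
The space $\mathcal D=\mathcal H\cap L^2$ contains $\mathcal A$ and is complete for the quadratic form $q_\eps(g)=\|g\|_{L^2}^2+\eps\|g\|_{\mathcal H}^2$. For $\varphi\in L^2$, let $\Gamma\varphi$ be the maximizer over $g\in\mathcal D$ of
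\[
2\br{g,\varphi}-q_\eps(g).
\]
The maximum equals $\br{\Gamma\varphi,\varphi}$. Dropping either term of $q_\eps$ gives $\Gamma\leqslant1$ and $\Gamma\leqslant C/\eps$. The identity $q_\eps(C\chi,g)=\br{(C+\eps)\chi,g}$ gives $\Gamma(C+\eps)\chi=C\chi$.

On the closure $\overline{\mathcal D}$ in $L^2$, we have $\Gamma=(1+\eps Q_0)^{-1}$, where $Q_0$ is the self-adjoint operator of the closed form $\|\cdot\|_{\mathcal H}^2$. On $\mathcal D^\perp$ we have $\Gamma=0$. So $\Gamma_\eps$ converges strongly to the projection onto $\overline{\mathcal D}$. This proves (i).

Let $\varphi\in C^\infty$ and $g=\Gamma\varphi$. By Lemma \ref{l:group} and \eqref{e:enst}, $g_t=e^{tL_f}g$ stays in $\mathcal D$, and
\[
q_\eps(g_t)=q_\eps(g)-2\int_0^t\br{S_{f+\eps\chi}g_s,g_s}\dee s .
\]
The function $t\mapsto2\br{g_t,\varphi}-q_\eps(g_t)$ is $C^1$ and is maximal at $t=0$. Hence $\br{g,L_f^*\varphi}+\br{S_{f+\eps\chi}g,g}=0$, which is \eqref{e:EL}. Polarizing in $\varphi$ and using $X_v^*=-X_v$ gives \eqref{e:comm}.

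If $\Gamma$ is bounded on $H^s$ for some $s\geqslant0$, then \eqref{e:comm} shows that $X_v\Gamma:H^{s+1}\to H^s$ is bounded for $v\in\mathcal V$. As in Section \ref{s:ell}, $\Gamma$ is then bounded on $H^{s+1}$. By induction and duality $\Gamma$ has order $0$, and \eqref{e:comm} completes the proof of (iii). All bounds are uniform in $\eps\leqslant1$.
\end{proof}

\section{The high-frequency argument}\label{s:hf}

\subsection{The geometry of the fields in $\mathcal V$}

Let $G$ be the group generated by the flows of the fields in $\mathcal V$. Let $\mathfrak g$ be the linear span of the push-forwards $\Phi_*v$ with $\Phi\in G$ and $v\in\mathcal V$. Its elements are divergence-free.

\begin{lemma}\label{l:jets}
For each $x\in\TT^2$, the map $v\mapsto(v(x),\nabla v(x))$ sends $\mathfrak g$ onto $\RR^2\times\mathfrak{sl}_2(\RR)$.
\end{lemma}

\begin{proof}
By non-degeneracy the orbits of $G$ are open, so $G$ acts transitively. It suffices to show that $\mathfrak h=\{\nabla v(x):v\in\mathfrak g,\ v(x)=0\}$ equals $\mathfrak{sl}_2(\RR)$.

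Take finitely many fields $\nabla^\perp\psi_i\in\mathcal V$ which span $\RR^2$ everywhere. By Sard's theorem, some linear combination $\psi$ of the $\psi_i$ is a Morse function. It has a maximum and, since $\TT^2$ has Euler characteristic zero, a saddle. Push $\nabla^\perp\psi$ forward by elements of $G$ which send these two points to $x$. This produces $A,A'\in\mathfrak h$ with $\det A>0$ and $\det A'<0$.

The flow of the first of these fields lies in $G$, fixes $x$, and has derivative $e^{tA}$ there. So $e^{tA}A'e^{-tA}\in\mathfrak h$, and therefore $[A,A']\in\mathfrak h$. The map $[A,\cdot]$ has no real eigenvalue on $\mathfrak{sl}_2(\RR)/\RR A$, and $A'\notin\RR A$. Hence $A$, $A'$, $[A,A']$ form a basis of $\mathfrak{sl}_2(\RR)$.
\end{proof}

Let $\mathcal P=\TT^2\times(\RR^2\setminus\{0\})$. Diffeomorphisms and vector fields lift to $\mathcal P$ by
\[
\hat\Phi(x,\xi)=\big(\Phi(x),\nabla\Phi(x)^{-T}\xi\big),\qquad\hat v=v\cdot\nabla_x-\sum_j(\partial_jv\cdot\xi)\partial_{\xi_j}.
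\]
The lifted fields are divergence-free for $\mathrm dx\,\mathrm d\xi$.

\begin{lemma}\label{l:div}
Every $b\in C_c^\infty(\mathcal P)$ with $\int b\dee x\dee\xi=0$ is a finite sum $\sum_i\hat v_ia_i$ with $v_i\in\mathcal V$ and $a_i\in C_c^\infty(\mathcal P)$.
\end{lemma}

\begin{proof}
Let $\mathfrak B$ be the space of such sums, and let $a\in C_c^\infty(\mathcal P)$. If $\Phi_t$ is the flow of $v\in\mathcal V$, then
\[
a\circ\hat\Phi_t-a=\hat v\int_0^ta\circ\hat\Phi_s\dee s\in\mathfrak B .
\]
By telescoping, $a\circ\hat\Phi-a\in\mathfrak B$ for all $\Phi\in G$. If $w=\Phi_*v$, then $(\hat wa)\circ\hat\Phi=\hat v(a\circ\hat\Phi)\in\mathfrak B$, and so $\hat wa\in\mathfrak B$. Thus $\hat wa\in\mathfrak B$ for all $w\in\mathfrak g$.

Since $\mathcal P$ is connected, $b=\dv Y$ for a smooth compactly supported field $Y$. By Lemma \ref{l:jets}, the fields $\hat w$, $w\in\mathfrak g$, span each tangent space of $\mathcal P$. A partition of unity gives $Y=\sum a_j\hat w_j$ with $a_j\in C_c^\infty(\mathcal P)$. Then $b=\sum\hat w_ja_j\in\mathfrak B$.
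\end{proof}

\subsection{Proof of Proposition \ref{p:hf}}

Here $N$ and $N'$ range over $1,2,4,\dots$, and no constant depends on $\eps$. Fix a smooth $\eta\geqslant0$, supported in $\frac12<|\xi|<4$ and equal to $1$ on $1\leqslant|\xi|\leqslant2$. The function $b=\eta(\xi)-\frac14\eta(\xi/2)$ has integral zero, so $b=\sum_i\hat v_ia_i$ by Lemma \ref{l:div}. Let $E_i=[X_{v_i},\Gamma]$, which is self-adjoint and of order $-1$.

Set $\Op_N(a)g=\sum_na(x,n/N)\hat g_ne_n$. Let $\Pi_N$ be the projection onto the frequencies $N/\rho\leqslant|n|\leqslant\rho N$, where $\rho$ is a large fixed power of $2$. The standard symbolic calculus \cite{Zw} gives
\begin{equation}\label{e:calc}
\Op_N(a_i)\simeq\Pi_N\,O(1)\,\Pi_N,\qquad[X_{v_i},\Op_N(a_i)]-\Op_N(\hat v_ia_i)\simeq\Pi_N\,O(N^{-1})\,\Pi_N .
\end{equation}
The $O$ terms are measured in operator norm on $L^2$, and $\simeq$ allows an error $O(N^{-10})$ in trace norm. Define
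\begin{gather*}
m(N)=\sum_n\eta(n/N)\|\Gamma e_n\|_{L^2}^2,\qquad\tilde m(N)=\|\Pi_N\Gamma\|_{\HS}^2\leqslant\sum_{N/\rho\leqslant N'\leqslant\rho N}m(N'),\\
\nu(N)=\sum_i\|\Pi_NE_i\|_{\HS}+N^{-1}\tilde m(N)^{1/2}.
\end{gather*}
Since $\Pi_N$ has rank $O(N^2)$, we have $\tilde m(N)\lesssim N^2$ and $\nu(N)\lesssim1$.

\textit{Step 1: Comparison of consecutive scales.} We have $m(N)-\frac14m(2N)=\tr(\Op_N(b)\Gamma^2)$. By cyclicity of the trace,
\[
\tr\big([X_{v_i},\Op_N(a_i)]\Gamma^2\big)=-\tr\big(\Op_N(a_i)(E_i\Gamma+\Gamma E_i)\big).
\]
With \eqref{e:calc} and the Cauchy--Schwarz inequality, this gives
\[
\big|m(N)-\tfrac14m(2N)\big|\lesssim\nu(N)\tilde m(N)^{1/2}+N^{-10}\lesssim N .
\]
Dividing by $N^2$ shows that $m(N)/N^2$ converges. By hypothesis the limit is zero. Summing over the scales above $N$, we obtain
\begin{equation}\label{e:sum}
m(N)\lesssim\sum_{N'\geqslant N}\Big(\frac N{N'}\Big)^2\nu(N')\tilde m(N')^{1/2}+N^{-10}.
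\end{equation}
In particular $m(N)\lesssim N$.

\textit{Step 2: Square summability of $\nu$.} Let $Y_\delta=\sum_NN^{-\delta}m(N)$. Step 1 gives $\||D|^{-1}\Gamma\|_{\HS}^2\lesssim Y_2\lesssim1$. In \eqref{e:comm}, $K_f|D|$ is bounded and $S_{f+\eps\chi}$ is Hilbert--Schmidt. Hence $\|E_i\|_{\HS}\lesssim1$. The projections $\Pi_N$ have bounded overlap, so $\sum_N\nu(N)^2\lesssim1$.

\textit{Step 3: Iteration.} For $0<\delta\leqslant1$, \eqref{e:sum} and Step 2 give
\[
Y_\delta\lesssim1+\sum_NN^{-\delta}\nu(N)\tilde m(N)^{1/2}\lesssim1+Y_{2\delta}^{1/2},
\]
with constants independent of $\delta$. Starting from $Y_2\lesssim1$, we get $\sup_{j\geqslant0}Y_{2^{-j}}\lesssim1$. By monotone convergence, $\|\Gamma\|_{\HS}^2\leqslant\sum_Nm(N)\lesssim1$.\qed

\section{Rigidity of the Gibbs measures}\label{s:gibbs}

\subsection{Two lattice lemmas}

\begin{lemma}\label{l:lattice}
Let $S=-S\subset\ZZ^2\setminus\{0\}$ contain $p,q$ with $\kappa(p,q)\neq0$. Suppose that $k+l\in S$ whenever $k,l\in S$ and $\kappa(k,l)\neq0$. Then $S=\Lambda\setminus\{0\}$, where $\Lambda$ is the group generated by $S$.
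\end{lemma}

\begin{proof}
We may assume $|q|<|p|$ and $p\cdot q\geqslant0$. Then $p+jq\in S$ for all $j\geqslant0$, so $S$ is unbounded. Choose generators $p_1,\dots,p_J\in S$ of $\Lambda$ which include $p$ and $q$, and let $\rho=\max|p_i|$.

Let $k\in S$ with $|k|>3\rho$. We claim that $k\pm p_i\in S$. This is immediate if $k$ is not parallel to $p_i$. Otherwise, pick $p'\in\{p,q\}$ not parallel to $k$, and add successively $p'$, $\pm p_i$ and $-p'$.

Any two points of $\Lambda$ far from the origin are joined by steps $\pm p_i$ outside the ball of radius $3\rho$. Hence $S$ contains all large points of $\Lambda$. Finally, each $n\in\Lambda\setminus\{0\}$ equals $k+l$ with $k,l\in\Lambda$ large and $\kappa(k,l)\neq0$.
\end{proof}

\begin{lemma}\label{l:affine}
Let $\Lambda\subset\ZZ^2$ be a lattice of rank two. Let $Q$ be an even real function on $\Lambda\setminus\{0\}$ such that
\[
\kappa(k,l)Q(j)+\kappa(l,j)Q(k)+\kappa(j,k)Q(l)=0\qquad\text{whenever }j+k+l=0 .
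\]
Then $Q(n)=\alpha+\beta|n|^{-2}$ for some $\alpha,\beta\in\RR$.
\end{lemma}

\begin{proof}
The functions $1$ and $|n|^{-2}$ satisfy the relation. Take a basis $p,q$ of $\Lambda$ with $|p|\neq|q|$. After subtracting a combination of these two functions, we may assume $Q(p)=Q(q)=0$. Lemma \ref{l:lattice} then applies to the zero set of $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{t:gibbs}}

By Lemma \ref{l:cubic}, the results of Sections \ref{s:main}--\ref{s:hf} apply. For $\Gamma=\Gamma_\eps$, let $\mathfrak s$ be the space of smooth divergence-free fields $w$ such that $[X_w,\Gamma]$ has order $-1$. It contains $\mathcal V$.

\textit{Step 1: $\mathfrak s$ contains $\mathfrak g$.} Let $v=U[f]\in\mathcal V$. Put $V_t=e^{tX_v}$, $\Gamma(t)=V_{-t}\Gamma V_t$ and $K(t)=V_{-t}K_fV_t$. By \eqref{e:comm},
\[
\Gamma'(t)=K(t)\Gamma(t)+\Gamma(t)K(t)^*+(\text{order }-2).
\]
Thus $\Gamma(t)-\Gamma$ has order $-1$. Inserting this in the right side and integrating,
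\[
\Gamma(t)=\Gamma+\int_0^t\big(K(s)\Gamma+\Gamma K(s)^*\big)\dee s+(\text{order }-2).
\]
For any smooth divergence-free $w$, the operator $[X_w,K(s)]=V_{-s}[V_sX_wV_{-s},K_f]V_s$ has order $-1$. Indeed, $V_sX_wV_{-s}$ is a smooth vector field and $K_f$ is pseudo-differential. So if $w\in\mathfrak s$, then $[X_w,\Gamma(t)]$ has order $-1$, and hence so has $[V_tX_wV_{-t},\Gamma]$. Therefore $\mathfrak s$ is invariant under $G$.

\textit{Step 2: $\mathfrak s$ contains every smooth divergence-free field $v$.} We claim that
\begin{equation}\label{e:module}
(v(x),v(y))=\sum_jc_j(x,y)\,(w_j(x),w_j(y))
\end{equation}
for finitely many $w_j\in\mathfrak g$ and $c_j\in C^\infty(\TT^2\times\TT^2)$. By a partition of unity the question is local. Off the diagonal it follows from two-point non-degeneracy. Near a point $(x_0,x_0)$, write
\[
v(y)=v(x)+A_v(x,y)(y-x),\qquad A_v(x,y)=\int_0^1\nabla v(x+t(y-x))\dee t\in\mathfrak{sl}_2(\RR).
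\]
By Lemma \ref{l:jets}, there are $w_1,\dots,w_5\in\mathfrak g$ such that the pairs $(w_j(x),A_{w_j}(x,y))$ form a basis of $\RR^2\times\mathfrak{sl}_2(\RR)$ near $(x_0,x_0)$. Expanding $(v(x),A_v(x,y))$ in this basis gives \eqref{e:module}.

The Schwartz kernel of $[X_v,\Gamma]$ is $(v(x)\cdot\nabla_x+v(y)\cdot\nabla_y)\Gamma(x,y)$. Multiplying a kernel by a smooth function of $(x,y)$ preserves the order, as one sees by expanding the function in a Fourier series. So \eqref{e:module} gives $v\in\mathfrak s$.

\textit{Step 3: $\Gamma=\theta+(\text{order }-1)$ for a constant $\theta$.} Taking $v$ constant, we see that the conjugates of $\Gamma$ by translations differ from $\Gamma$ by operators of order $-1$, uniformly. So does their average, which is the Fourier multiplier $d_n=\br{\Gamma e_n,e_{-n}}$.

Next take for $v$ the real and imaginary parts of $p^\perp e_p$. The coefficient of $e_{n+p}$ in $[X_{p^\perp e_p},\Gamma]e_n$ is $i(p^\perp\cdot n)(d_n-d_{n+p})$. Hence
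\[
|p^\perp\cdot n|\,|d_n-d_{n+p}|\lesssim_p|n|^{-1}.
\]
For large $n$, each unit step from $n$ is a sum of at most two steps $p\in\{\pm(1,0),\pm(0,1),\pm(1,1)\}$ with $|p^\perp\cdot n|\gtrsim|n|$. So $d_n$ changes by $O(|n|^{-2})$ along a unit step, and $d_n=\theta+O(|n|^{-1})$ for some $\theta\geqslant0$.

If $\theta=0$ for every $\eps$, then Proposition \ref{p:hf} gives $\dim\mathcal V<\infty$, as in the proof of Theorem \ref{t:main}. From now on we fix $\eps$ with $\theta>0$.

\textit{Step 4: $\Gamma$ is invertible on $C^\infty$.} For $\varphi\in C^\infty$, the function $z=B(\Gamma\varphi,\Gamma\varphi)+2\Gamma S_\varphi\Gamma\varphi$ is smooth. Since $C\chi=\Gamma(C+\eps)\chi$, identity \eqref{e:EL} says that $\br{z,(C+\eps)\chi}=0$ for all smooth $\chi$. Taking $\chi=z$ gives $z=0$, that is,
\begin{equation}\label{e:Gclosure}
B(\Gamma\varphi,\Gamma\varphi)=-2\Gamma S_\varphi\Gamma\varphi .
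\end{equation}
By Step 3 and the Fredholm alternative, $\mathcal N=\ker\Gamma$ is a finite-dimensional subspace of $C^\infty$, and $\Gamma(C^\infty)=C^\infty\cap\mathcal N^\perp$. Let $\chi\in\mathcal N$. By \eqref{e:Gclosure}, the quadratic form of $S_\chi$ vanishes on $\mathcal N^\perp$. So $S_\chi$ has finite rank and a smooth kernel. Thus, for fixed $n\neq0$,
\[
\br{S_\chi e_k,e_{n-k}}=\kappa(k,n-k)\hat\chi_{-n}
\]
decays faster than any power of $|k|$. But $|\kappa(k,n-k)|\gtrsim|k|^{-2}$ as $k\to\infty$ in a direction neither parallel nor orthogonal to $n$. Hence $\chi=0$.

\textit{Step 5: The covariance.} Let $Q=\Gamma^{-1}$. Pairing \eqref{e:Gclosure} with $\varphi$ gives $T(g,g;Qg)=0$ for all $g\in C^\infty$. With $Q_{k,l}=\br{Qe_k,e_l}=Q_{l,k}$, polarization yields, for all non-zero $j,k,l$,
\begin{equation}\label{e:Q}
\kappa(k,l)Q_{k+l,j}+\kappa(l,j)Q_{l+j,k}+\kappa(j,k)Q_{j+k,l}=0 .
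\end{equation}
Taking $l=k$ and $j=n-k$, we find $Q_{n,k}=0$ if $n,k$ are not parallel and $|n-k|\neq|k|$. By symmetry the same holds if $|n-k|\neq|n|$. There is no equilateral triangle in $\ZZ^2$, so $Q_{n,k}=0$ whenever $n,k$ are not parallel.

Now let $n,j$ be parallel with $n+j\neq0$, and write $n=k+l$ with $\kappa(k,l)\neq0$. Neither $(l+j,k)$ nor $(j+k,l)$ is a parallel pair, so \eqref{e:Q} gives $Q_{n,j}=0$. Thus $Q$ is an even Fourier multiplier. By \eqref{e:Q} and Lemma \ref{l:affine}, its symbol is affine in $|n|^{-2}$.

Proposition \ref{p:tilt}(i) gives $(Q-1)C=\eps$. Hence $C=(\alpha+\beta(-\Delta)^{-1})^{-1}$ for some $\alpha,\beta$. Positivity gives $\alpha\geqslant0$ and $\alpha+\beta>0$, and Assumption \ref{a:adm} excludes $\alpha=0$.

\textit{Step 6: The mean.} Let $g$ be a trigonometric polynomial. Lemma \ref{l:cubic} gives $T(\bar\Omega,g;C^{-1}g)=0$. Polarizing the identity $T(g,g;C^{-1}g)=0$, we deduce $\br{B(g,g),C^{-1}\bar\Omega}=0$. Every $e_n$ with $n\neq0$ is a multiple of some $B(e_k,e_l)$. Therefore $\bar\Omega=0$.\qed

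\subsection{Proof of Theorem \ref{t:indep}}

Here $Ce_n$ is a fixed multiple of $a_n^2e_n$. By Lemma \ref{l:cubic} and \eqref{e:polar},
\begin{equation}\label{e:triad}
\kappa(k,l)a_k^2a_l^2+\kappa(l,j)a_l^2a_j^2+\kappa(j,k)a_j^2a_k^2=0\qquad\text{whenever }j+k+l=0 .
\end{equation}
Suppose first that $\kappa$ vanishes on $S\times S$. If $S$ is not contained in a line through the origin, take non-parallel $k,l\in S$. Every $n\in S$ is non-parallel to one of them, so $|n|=|k|=|l|$. Thus (i) holds.

Otherwise, \eqref{e:triad} shows that $S$ satisfies the hypotheses of Lemma \ref{l:lattice}. So $S\cup\{0\}$ is a lattice of rank two. Dividing \eqref{e:triad} by $a_j^2a_k^2a_l^2$ and applying Lemma \ref{l:affine} gives $a_n^{-2}=\alpha+\beta|n|^{-2}$. As before, positivity and Assumption \ref{a:adm} force $\alpha>0$.

In case (ii) we have $\sum a_n^2|n|^{-2}=\infty$, so $\mu_{(a_n)}$ does not live on $H^{-1}$. In case (i) almost every sample is a steady state, so $\mu_{(a_n)}$ is invariant.\qed

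\end{document}
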